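\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\title[Equidistribution for Hecke-type double sums]{On Hecke-type double sums and the equidistribution of their coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coefficients of a Hecke-type double sum of non-square discriminant are supported on norms from a quadratic field. We prove that on these norms they are equidistributed modulo every integer, subject only to a local condition on the shadow of the sum. Modulo powers of two this determines the limiting distribution for every such sum. We apply the theorem to the double sums attached to Ramanujan's mock theta functions $\phi(q)$, $\nu(q)$ and $F_1(q)$, and to the class number sums of Hirzebruch and Zagier.
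\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Notation}

We write
\[
(x;q)_n:=\prod_{i=0}^{n-1}(1-xq^i),\qquad J_m:=(q^m;q^m)_\infty,\qquad \overline{J}_{1,4}:=\sum_{n\ge0}q^{n(n+1)/2}.
\]
Two mock theta functions of order three and one of order five will appear:
\[
\phi(q):=\sum_{n\ge0}\frac{q^{n^2}}{(-q^2;q^2)_n},\quad
\nu(q):=\sum_{n\ge0}\frac{q^{n^2+n}}{(-q;q^2)_{n+1}},\quad
F_1(q):=\sum_{n\ge0}\frac{q^{2n^2+2n}}{(q;q^2)_{n+1}}.
\]
We put $e(x):=e^{2\pi ix}$. The number of divisors of $n$ is $\tau(n)$, and $\chi_D$ is the quadratic Dirichlet character of discriminant $D$.

For a set $\mathcal S$ of nonnegative integers, $\mathcal S(X)$ is the number of its elements up to $X$. We call $\mathcal S$ \emph{negligible} if $\mathcal S(X)=o(X/\sqrt{\log X})$. A sequence of integers is \emph{equidistributed modulo $M$ on $\mathcal S$} if it lies in each residue class for $(1/M+o(1))\mathcal S(X)$ of the indices in $\mathcal S$ up to $X$.

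\section{Introduction}

Hecke-type double sums first arose as modular forms of weight one, and since the work of Andrews \cite{A1} they have been a standard way to write mock theta functions. Zwegers \cite{Zw} found their transformation laws, and Hickerson and Mortenson \cite{HM} expanded large families of them in Appell--Lerch sums. Less is known about their coefficients. Arithmetic results have mostly concerned sums whose cone of summation is a fundamental domain for a group of units. This happens for Hecke's modular forms (see \cite{P}), for the series of Andrews, Dyson and Hickerson \cite{ADH}, and, after reduction modulo $2$, for sums used by Wang \cite{W1}. The coefficients are then combinations of multiplicative functions. A general Hecke-type sum has no such symmetry.

The two situations can look very much alike. Compare the classical identity \cite{A0}
\begin{equation}\label{eq:eta2}
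J_1^2=\sum_{n\ge0}q^{2n^2+n}(1-q^{2n+1})\sum_{|j|\le n}(-1)^jq^{-3j^2/2+j/2}
\end{equation}
with two identities of Mortenson \cite{M}, the first of which he found by changing signs in \eqref{eq:eta2}:
\begin{align}
\overline{J}_{1,4}\,\phi(q)&=\sum_{n\ge0}(-1)^nq^{2n^2+n}(1+q^{2n+1})\sum_{|j|\le n}(-1)^jq^{-3j^2/2+j/2},\label{eq:phi}\\
\overline{J}_{1,4}\,\nu(q)&=\sum_{n\ge0}(-1)^nq^{2n^2+2n}\sum_{|j|\le n}(-1)^jq^{-3j^2/2+j/2}.\label{eq:nu}
\end{align}
The same exponents occur in \eqref{eq:eta2} and \eqref{eq:phi}, and there are $\asymp X/\sqrt{\log X}$ of them up to $X$. In \eqref{eq:eta2} almost all of them cancel, leaving $\asymp X/(\log X)^{3/4}$ nonzero coefficients \cite{Se}. We will see that the coefficients of \eqref{eq:phi}, divided by $2$, are equidistributed modulo every integer. This is an instance of a general law, and we need two definitions to state it.

\begin{definition}\label{def:sum}
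Let $Q$ be an integral binary quadratic form whose discriminant is not a square. A \emph{cone} is a set $\R_{>0}u+\R_{>0}u'$ with $u,u'\in\Z^2$, such that $Q(su+tu')>0$ for all $s,t\ge0$ not both zero. Its \emph{edges} are the rays through $u$ and $u'$, which may coincide. A \emph{weight} is a function $\Z^2\to\Z$ whose reduction modulo each integer is periodic; we extend it by zero to $\Q^2$. A \emph{Hecke-type double sum} is a series
\[
\sum_{n\ge1}c(n)q^n=\sum_i\ \sum_{v\in C_i\cap\Z^2}w_i(v)q^{Q(v)}
\]
formed from finitely many cones $C_i$ and weights $w_i$.
\end{definition}

Polynomial weights and positive definite forms are allowed. The definition also covers the sums $f_{a,b,c}(\pm q^i,\pm q^j,q)$ of \cite{HM} with $a,b,c>0$ and $b^2-ac$ not a square. Indeed, once the square is completed and $q$ is rescaled, moving the vertex of the cone to the origin changes the series by finitely many partial theta functions and monomials. This affects $O(\sqrt X)$ coefficients up to $X$.

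\begin{definition}\label{def:shadow}
Let $\alpha>0$ and $\beta\ne0$ be rational. Given an edge of a two-dimensional cone $C_i$, consider the vectors $v'+v''$ with $v',v''\in\Q^2$, where $v'$ lies on the edge, $v''$ is $Q$-orthogonal to it, $Q(v')=\alpha$ and $Q(v'')=\beta$. If there are any, there are two: $v_+$ on the same side of the edge as $C_i$, and its mirror image $v_-$. The \emph{shadow} is the function
\[
\sigma(\alpha,\beta):=\sum\big(w_i(v_+)-w_i(v_-)\big),
\]
summed over the two-dimensional cones and their edges. For $M,n\ge1$, let $d_M(n)$ be the largest divisor $d$ of $M$ with the following property: there is an arithmetic progression containing $n$ such that $d\mid\sigma(\alpha,\beta)$ whenever $\alpha+\beta$ lies in that progression.
\end{definition}

Arithmetic progressions are understood to be full residue classes in $\Z$. For indefinite $Q$ and periodic weights, the numbers $\sigma(\alpha,\beta)$ are the coefficients of the error functions in Zwegers' completion. This explains the name, though we will not use the completion.

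\begin{theorem}\label{thm:main}
Let $\sum c(n)q^n$ be a Hecke-type double sum. Let $\sum b(n)q^n$ be zero, or a holomorphic modular form of positive integral weight on some $\Gamma_1(N_0)$ with integer coefficients. Let $d$ be a proper divisor of $M$, let $\mathcal A$ be an arithmetic progression, and put
\[
\mathcal S:=\{n\in\mathcal A:\ n\ge1,\ d_M(n)=d\}.
\]
\begin{enumerate}
\item[(a)] If $\mathcal S$ is not empty, then $\mathcal S(X)\asymp X/\sqrt{\log X}$.
\item[(b)] Let $\mathcal S_t$ be the set of $n\in\mathcal S$ with $b(n)+c(n)\equiv t\pmod M$. If $t\equiv t'\pmod d$, then
\[
\mathcal S_t(X)-\mathcal S_{t'}(X)=o\big(X/\sqrt{\log X}\big).
\]
In particular, when $d=1$ the sequence $b(n)+c(n)$ is equidistributed modulo $M$ on $\mathcal S$.
\item[(c)] If $M$ is a power of $2$, then $d_M(n)$ divides $c(n)$ for all $n$ outside a negligible set.
\end{enumerate}
\end{theorem}

Thus, modulo a power of $2$, the coefficient $c(n)$ behaves like a random multiple of $d_M(n)$. The case $M=2$ settles the question of parity.

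\begin{corollary}\label{cor:parity}
If all values of $\sigma$ are even, then $c(n)$ is odd only on a negligible set. Otherwise
\[
\#\{n\le X: c(n)\text{ odd}\}\sim\tfrac12\,\#\{n\le X:d_2(n)=1\}\asymp X/\sqrt{\log X}.
\]
If $\sigma$ is not identically zero, then $c(n)\ne0$ for $\asymp X/\sqrt{\log X}$ integers $n\le X$.
\end{corollary}

The shadow is easy to compute. We do so for \eqref{eq:phi}, for \eqref{eq:nu}, and for Andrews' identity \cite{A1}
\begin{equation}\label{eq:F1}
J_2\,F_1(q)=\sum_{n\ge0}(-1)^nq^{5n^2+4n}(1+q^{2n+1})\sum_{j=0}^{2n}q^{-j(j+1)/2}.
\end{equation}

\begin{theorem}\label{thm:mock}
Let $M$ be any positive integer.
\begin{enumerate}
\item[(a)] On the set of $n$ for which $12n+1$ is the norm of an integral ideal of $\Q(\sqrt3)$, the coefficient of $q^n$ in $\overline{J}_{1,4}\,\phi(q)$ is equidistributed among the even residue classes modulo $2M$.
\item[(b)] The same holds for $\overline{J}_{1,4}\,\nu(q)$, with $24n+11$ in place of $12n+1$.
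\item[(c)] On the set of $n$ for which $40n+27$ is the norm of an integral ideal of $\Q(\sqrt{10})$, the coefficient of $q^n$ in $J_2F_1(q)$ is equidistributed modulo $M$.
\end{enumerate}
In each case the coefficient vanishes for all other $n$.
\end{theorem}

The modular form in Theorem \ref{thm:main} lets us treat mixed mock modular forms which are not themselves double sums. Let $p\equiv1\pmod4$ be prime, let $H$ be the Hurwitz class number, with $H(0)=-1/12$, and put
\[
H_p(n):=\sum_{\substack{x^2\le4n\\x^2\equiv4n\ (p)}}H\Big(\frac{4n-x^2}{p}\Big),\qquad
I_p(n):=\frac1{\sqrt p}\sum_{\substack{\lambda\gg0\\\lambda\bar\lambda=n}}\min(\lambda,\bar\lambda),
\]
where $\lambda$ runs over integers of $\Q(\sqrt p)$. Hirzebruch and Zagier \cite{HZ} proved that
\begin{equation}\label{eq:HZ}
-\tfrac1{12}+\sum_{n\ge1}\big(H_p(n)+I_p(n)\big)q^n\in M_2(\Gamma_0(p),\chi_p).
\end{equation}

\begin{theorem}\label{thm:HZ}
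Let $(M,6)=1$. The integers $12H_p(n)$ are equidistributed modulo $M$ on the set of $n$ prime to $M$ which are norms of integral ideals of $\Q(\sqrt p)$.
\end{theorem}

We describe the idea behind Theorem \ref{thm:main}. If $n$ has $r$ large split prime factors, with Hecke angles $\theta_1,\dots,\theta_r$, then $c(n)$ is the sum of a step function over the points $\pm\theta_1\pm\dots\pm\theta_r$. The jumps of the step function are the values of the shadow. A very small change in $\theta_1$ carries a Poisson number of these points across a jump, and this randomizes the residue of $c(n)$. Signed sums of prime angles were used to study lattice points on circles by K\'atai and K\"ornyei \cite{KK} and by Erd\H{o}s and Hall \cite{EH}. The count of dependent sign vectors in Lemma \ref{lem:poisson} follows the approach to number partitioning of Borgs, Chayes, Mertens and Nair \cite{BCMN}. We know of no earlier equidistribution theorem in residue classes for a non-modular Hecke-type sum.

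The theorem has two limitations. First, the discriminant must not be a square. If it is, as for the sums $f_{3,5,3}$ in \cite{M}, then $Q$ is a product of two linear forms of comparable size on each cone, and almost all coefficients vanish by the multiplication table theorem \cite{E}. Second, we obtain nothing about the coefficients of the mock theta functions themselves. Since $\phi(q)$ is congruent modulo $2$ to the partition generating function, that problem contains the conjecture of Parkin and Shanks \cite{PS}. There each parity is known to occur $\gg X^{4/5}/\log X$ times up to $X$ \cite{W2}.

Section \ref{sec:prelim} contains the result on signed sums, the passage to step functions, and the facts we need about primes and norms. Theorem \ref{thm:main} and its corollary are proved in Section \ref{sec:main}. Sections \ref{sec:mock} and \ref{sec:HZ} deduce Theorems \ref{thm:mock} and \ref{thm:HZ}.

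\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of signed sums on the circle}\label{sec:circle}

Fix $M\ge2$ and $\kappa>0$, and let $\Sigma:=\{1\}\times\{\pm1\}^{r-1}$. For each $\epsilon\in\Sigma$ let $f_\epsilon$ be a measurable function from $\R/\Z$ to the $M$-th roots of unity. We assume that each $f_\epsilon$ is a translate of $f_{\epsilon'}$ for at least $\kappa2^{r-1}$ values of $\epsilon'$. Let $\theta$ be uniformly distributed on $(\R/\Z)^r$, and put
\[
P_h:=\prod_{\epsilon\in\Sigma}f_\epsilon(\epsilon\cdot\theta+h),\qquad
V(h):=\sum_{\epsilon\in\Sigma}\operatorname{meas}\{s:f_\epsilon(s+h)\ne f_\epsilon(s)\}.
\]
Since $\epsilon_1=1$, the variable $P_h$ is obtained from $P_0$ by translating $\theta_1$.

\begin{lemma}\label{lem:poisson}
Fix $\Lambda>0$ and put $c_M:=1-\cos(2\pi/M)$. If $V(h)\le\Lambda$, then
\[
|\E\,P_h\overline{P_0}|\le e^{-c_MV(h)}+o(1)\qquad(r\to\infty),
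\]
uniformly in $h$ and in the functions $f_\epsilon$.
\end{lemma}

\begin{proof}
Write $P_h\overline{P_0}=\prod(1+\omega_\epsilon)$, where $\omega_\epsilon:=f_\epsilon(\epsilon\cdot\theta+h)\overline{f_\epsilon(\epsilon\cdot\theta)}-1$. Let $\pi_\epsilon$ be the probability that $\omega_\epsilon\ne0$. Then $\sum\pi_\epsilon=V(h)$, and the assumption on translates gives
\[
\pi_\epsilon\le\pi_*:=\Lambda/(\kappa2^{r-1}).
\]
Let $\omega'_\epsilon$ be independent random variables with the same individual laws as the $\omega_\epsilon$. If $S\subset\Sigma$ is linearly independent, then $\theta\mapsto(\epsilon\cdot\theta)_{\epsilon\in S}$ is a surjective homomorphism of tori, so the $\omega_\epsilon$ with $\epsilon\in S$ are independent.

We count the sets $S\subset\Sigma$ of fixed size $k$ and rank $j<k$. Take the elements of $S$ as the rows of a matrix. Its columns are sign vectors which span a $j$-dimensional space $W\subset\R^k$ containing $(1,\dots,1)$, and there are $O_k(1)$ possibilities for $W$. Some $j$ coordinates determine the others on $W$, so $W$ contains at most $2^j$ sign vectors. Suppose it contained exactly $2^j$. Any remaining coordinate would then be a linear form $\sum a_ix_i$ mapping $\{\pm1\}^j$ into $\{\pm1\}$. Such a form has $\sum a_i^2=\sum|a_i|=1$, so it is $\pm x_i$, and the sign is $+$ because $(1,\dots,1)\in W$. Two rows would coincide, which is impossible. Hence there are $O_k((2^j-1)^{r-1})$ such sets, and
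\[
\sum_{\substack{|S|=k\\S\text{ dependent}}}\pi_*^{\operatorname{rank}S}=o(1).
\]
Let $\mathrm e_k$ denote the $k$-th elementary symmetric function. As $|\omega_\epsilon|\le2$, it follows that for each fixed $k$
\[
\E\,\mathrm e_k(\omega)=\E\,\mathrm e_k(\omega')+o(1),\qquad \E\,\mathrm e_k(|\omega|)=\E\,\mathrm e_k(|\omega'|)+o(1).
\]

Order $\Sigma$ in any way. Then
\[
\prod_\epsilon(1+\omega_\epsilon)-\sum_{j<k}\mathrm e_j(\omega)=\sum_{|S|=k}\ \prod_{\epsilon\in S}\omega_\epsilon\prod_{\epsilon>\max S}(1+\omega_\epsilon).
\]
The right side is at most $\mathrm e_k(|\omega|)$ in modulus, because $|1+\omega_\epsilon|=1$. The same is true for $\omega'$, and $\E\,\mathrm e_k(|\omega'|)\le(2\Lambda)^k/k!$. Letting first $r$ and then $k$ tend to infinity, we get
\[
\E\,P_h\overline{P_0}=\prod_\epsilon(1+\E\,\omega_\epsilon)+o(1).
\]
Finally, $|1+\E\,\omega_\epsilon|\le\exp(-c_M\pi_\epsilon+2\pi_\epsilon^2)$ and $\sum\pi_\epsilon^2\le\Lambda\pi_*=o(1)$.
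\end{proof}

\begin{proposition}\label{prop:circle}
For every $\delta>0$ there is a number $V_0=V_0(M,\kappa,\delta)$ such that $|\E\,P_0|\le\delta$ whenever $V(h)\ge V_0$ for some $h$.
\end{proposition}

\begin{proof}
Choose an integer $k$ and a number $\lambda$ with $1/k+e^{-c_M\lambda}<\delta^2/2$. The function $V$ is continuous, even and subadditive, and $V(0)=0$. If $V_0\ge k\lambda$, there are therefore $h_1,\dots,h_k$ with $V(h_j)=j\lambda$, and $\lambda\le V(h_i-h_j)\le2k\lambda$ for $i\ne j$. By Cauchy's inequality and Lemma \ref{lem:poisson},
\[
|\E\,P_0|^2=\Big|\E\,\frac1k\sum_jP_{h_j}\Big|^2\le\frac1{k^2}\sum_{i,j}\E\,P_{h_i-h_j}\overline{P_0}\le\frac1k+e^{-c_M\lambda}+o(1).
\]
Since $2^{r-1}\ge V_0$, the last term is below $\delta^2/2$ when $V_0$ is large.
\end{proof}

\subsection{Hecke-type double sums in terms of step functions}\label{sec:step}

We now fix a Hecke-type double sum and the modulus $M$. Let $K$ be the quadratic field attached to $Q$, with discriminant $D$, ring of integers $\cO$, norm $N$ and conjugation $z\mapsto\bar z$. We can identify $\Q^2$ with $K$ so that $\Z^2\subset\cO$ and $N=k_0Q$ for a positive integer $k_0$. Replacing $q$ by $q^{k_0}$ and $\mathcal A$ by $k_0\mathcal A$, we may assume in Theorem \ref{thm:main} that $Q=N$ and that the weights are defined on $\cO$. Until the end of Section \ref{sec:main}, the weights and the shadow are reduced modulo $M$.

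Let $\mathcal R\subset\Q_{>0}$ be a set of representatives for the finitely many square classes of the norms of points of $K$ on the edges. Let $\mathcal U$ be the finite set consisting of the points $u\in K$ on an edge with $N(u)\in\mathcal R$, together with their conjugates. Fix a positive multiple $L$ of $2D$ which is a period of all the weights, and such that each $u\in\mathcal U$ is a unit at all primes not dividing $L$. Each weight extends to a function on the finite adeles of $K$ which vanishes off $\widehat\cO$ and has period $L\widehat\cO$.

We write ideles of $K$ as $g=(g_\infty,g_f)$. For a finite idele $z$, the norm of the ideal it generates is $\|z\|$. Let $U$ be the group of units of $\widehat\cO$ congruent to $1$ modulo $L$, and set
\[
G:=\mathbb A_K^\times/K^\times\R_{>0}U,\qquad G_1:=\{g/\bar g:g\in G\}.
\]
The group $G$ is compact. Its identity component $G^0$ is a circle, and $G/G^0$ is the narrow ray class group modulo $L$. We call the components of $G$ its \emph{circles}. Choose $\lambda_0>0$ so that
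\[
\rho_s:=\exp(s\lambda_0\sqrt D)\in K\otimes\R
\]
identifies $\R/\Z$ with $G^0$. We measure length on every circle by $s$. We have $N(\rho_s)=1$ and $\bar\rho_s=\rho_{-s}$, so $G^0\subset G_1$.

For $m\ge1$ define functions from $G$ to $\Z/M\Z$ by
\[
\Phi_m(g):=\sum_i\ \sum_{\substack{\gamma\in K^\times,\ \gamma g_\infty\in C_i\\\|\gamma g_f\|=m}}w_i(\gamma g_f),\qquad
\Psi_m(g):=\Phi_m(g)+\Phi_m(\bar g).
\]
The sum is locally finite, because $N$ is positive on the closure of $C_i$ away from the origin. Clearly $c(m)\equiv\Phi_m(1)$. Let $\mathcal E_m\subset G$ be the set of classes $(u,y)$, where $u\in\mathcal U$ and $y$ generates an integral ideal of norm $m$. Then $|\mathcal E_m|\ll\tau(m)$, and $\Psi_m$ is locally constant off $\mathcal E_m$.

For a prime ideal $\mathfrak p\nmid L$, let $\varpi_{\mathfrak p}$ be an idele which is a uniformizer at $\mathfrak p$ and $1$ elsewhere, and let $[\mathfrak p]\in G$ be the class of $\varpi_{\mathfrak p}^{-1}$. For $x\in G^r$ and $\epsilon\in\{\pm1\}^r$, let $x^\epsilon$ be the product whose $i$-th factor is $x_i$ if $\epsilon_i=1$ and $\bar x_i$ if $\epsilon_i=-1$. Every $x^\epsilon$ lies in the coset $G_1x_1\cdots x_r$.

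\begin{proposition}\label{prop:cube}
Let $n=mp_1\cdots p_r$, where $r\ge1$ and the $p_i=\mathfrak p_i\bar{\mathfrak p}_i$ are distinct split primes not dividing $mL$. Put $x_i:=[\mathfrak p_i]$. Then
\begin{equation}\label{eq:cube}
c(n)\equiv\sum_{\epsilon\in\Sigma}\Psi_m(x^\epsilon)\pmod M.
\end{equation}
\end{proposition}

\begin{proof}
Let $p=\mathfrak p\bar{\mathfrak p}$ be a split prime not dividing $mL$. If $y$ is integral and $\|y\|=mp$, then exactly one of $y/\varpi_{\mathfrak p}$ and $y/\varpi_{\bar{\mathfrak p}}$ is integral, and it has the same weights as $y$. Hence
\[
\Phi_{mp}(g)=\Phi_m(g[\mathfrak p])+\Phi_m(g[\bar{\mathfrak p}]).
\]
Apply this $r$ times and pair $\epsilon$ with $-\epsilon$.
\end{proof}

\subsection{Properties of the shadow}

For $\alpha\in\mathcal R$ and a finite adele $z$, put
\[
S_\alpha(z):=\sum_{i,u}\pm\big(w_i(uz)-w_i(u\bar z)\big).
\]
Here $C_i$ is two-dimensional, $u\in K$ is a point of norm $\alpha$ on one of its edges, and the sign is $+$ exactly when $u\rho_s\in C_i$ for small $s>0$. The vector $u\sqrt D$ is orthogonal to $u$, so
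\begin{equation}\label{eq:Ssigma}
S_\alpha(t+s\sqrt D)=\sigma(\alpha t^2,-\alpha Ds^2)\qquad(t,s\in\Q_{>0}),
\end{equation}
and $\sigma$ vanishes at all arguments not of this form. The function $S_\alpha$ is locally constant, compactly supported and $U$-invariant. For $p\nmid L$ it vanishes unless $z_p$ is integral, and it does not depend on $z_p$ in any other way.

\begin{lemma}\label{lem:local}
The values $S_\alpha(z)$ with $\alpha\in\mathcal R$ and $\alpha N(z)=n$ generate the subgroup $d_M(n)\Z/M\Z$.
\end{lemma}

\begin{proof}
Let $d\mid M$. The set of $z$ with $S_\alpha(z)\not\equiv0\pmod d$ is compact and open, and the points $t+s\sqrt D$ with $t,s\in\Q_{>0}$ are dense in the finite adeles. By \eqref{eq:Ssigma}, the numbers $\alpha N(z)$ with $S_\alpha(z)\not\equiv0\pmod d$ therefore form the closure in $\widehat\Z$ of the set of sums $\alpha'+\beta'$ with $d\nmid\sigma(\alpha',\beta')$. By definition, $n$ lies in this closure exactly when $d\nmid d_M(n)$.
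\end{proof}

The \emph{jump} of $\Psi_m$ at $g$ is the value of $\Psi_m(g\rho_s)-\Psi_m(g\rho_{-s})$ for small $s>0$.

\begin{proposition}\label{prop:jumps}
In the situation of Proposition \ref{prop:cube}, the jumps of $\Psi_m$ on the coset $G_1x_1\cdots x_r$ generate $d_M(n)\Z/M\Z$. In particular, $d_M(n)$ depends only on $m$ and on the circles containing $x_1,\dots,x_r$.
\end{proposition}

\begin{proof}
Every point of $\mathcal E_m$ has a representative $(1,z')$ with $\alpha:=m/\|z'\|\in\mathcal R$. At such a point, the terms of $\Phi_m$ which jump are those for which $\gamma$ lies on an edge and has norm $\alpha$. Conjugation reverses the direction of $s$, so the jump of $\Psi_m$ at $(1,z')$ is $S_\alpha(z')$. We show that the nonzero jumps on the coset are exactly the nonzero values in Lemma \ref{lem:local}.

Suppose that $\alpha N(z)=n$ and $S_\alpha(z)\ne0$. The idele $(\sqrt{n/\alpha},z)$ has norm $n/\alpha$. By Hasse's norm theorem $n/\alpha=N(\gamma)$ for some $\gamma\in K^\times$, and Hilbert's Theorem 90 for ideles gives $(1,z)\in G_1$. At $p_i$, the component of $z$ generates $\mathfrak p_i$ or $\bar{\mathfrak p}_i$. Dividing by the corresponding uniformizers gives $z'$ with
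\[
\alpha\|z'\|=m,\qquad S_\alpha(z')=S_\alpha(z),\qquad(1,z')\in G_1x_1\cdots x_r.
\]

Conversely, let $(1,z')$ lie in the coset, with $\alpha\|z'\|=m$ and $S_\alpha(z')\ne0$. Put $z:=z'\prod\varpi_{\mathfrak p_i}$. Then $S_\alpha(z)=S_\alpha(z')$ and $(1,z)\in G_1$. After multiplying $z$ by an element of $U$, we have $(1,z)=\gamma tg/\bar g$ with $\gamma\in K^\times$, $t\in\R_{>0}$ and $g$ an idele. Taking norms shows that $N(z)=N(\gamma)$ is a positive rational number. It must equal $\|z\|=n/\alpha$.
\end{proof}

\subsection{Properties of primes and norms}

Let $E$ be a finite Galois extension of $\Q$ containing the class field of $G/G^0$. The \emph{type} of an unramified prime $\mathfrak p$ of $K$ is its Frobenius class in $\operatorname{Gal}(E/K)$. The type determines the circle containing $[\mathfrak p]$. Let $\delta_T$ be the Chebotarev density of the type $T$. We use the following form of Hecke's equidistribution theorem.

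\begin{proposition}\label{prop:PNT}
For every $B>0$, uniformly for arcs $I$ of the circle belonging to $T$,
\[
\#\{\mathfrak p\text{ of type }T:N\mathfrak p\le y,\ [\mathfrak p]\in I\}=\delta_T|I|\operatorname{li}(y)+O_B\big(y(\log y)^{-B}\big).
\]
\end{proposition}

\begin{proof}
By Chebotarev's theorem with its classical error term and the Erd\H{o}s--Tur\'an inequality, it is enough to bound $\sum\psi([\mathfrak p])$ over the primes of type $T$. Here $\psi$ is a character of $G$ with $\psi(\rho_s)=e(ks)$ and $0<|k|\le(\log y)^B$.

Let $E'$ be the fixed field of an element of $T$. By Deuring's reduction to the cyclic extension $E/E'$, the sum is, up to $O(\sqrt y)$, a fixed linear combination of prime sums of the Hecke characters $\chi\cdot(\psi\circ N_{E'/K})$ of $E'$, where $\chi$ is a character of $\operatorname{Gal}(E/E')$. These characters have bounded conductor and archimedean parameters $O(|k|)$. They have infinite order and are trivial on $\R_{>0}$, so their $L$-functions have no pole and no exceptional zero. Their prime sums are $O(y\exp(-c\sqrt{\log y}))$ by \cite[Theorems 5.13 and 5.35]{IK}.
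\end{proof}

Let $\mathcal B$ be the set of norms of nonzero integral ideals of $K$. It consists of the positive integers in which every inert prime occurs to an even power. We have
\begin{equation}\label{eq:landau}
\mathcal B(X)\asymp X/\sqrt{\log X},
\end{equation}
and the same estimate holds for the integers composed of split primes outside a given finite set \cite[\S2]{Se}. For a multiplicative function with $0\le f\le1$ we have \cite[Theorem 01]{HT}
\begin{equation}\label{eq:HT}
\sum_{n\le X}f(n)\ll\frac X{\log X}\exp\Big(\sum_{p\le X}\frac{f(p)}p\Big).
\end{equation}

For large $X$ put
\[
\cL:=\log X,\quad Y:=\exp(\cL^{1/40}),\quad Z:=\exp(\cL^{1/20}),\quad\eta:=\cL^{-1/10},\quad\Delta:=\cL^{-2}.
\]
Cut $(Y,\infty)$ into the intervals $(Y(1+\Delta)^j,Y(1+\Delta)^{j+1}]$. Let $m\in\mathcal B$ have no prime factor above $Y$, and let $I_1,\dots,I_r$ be distinct intervals from this list, in increasing order. The corresponding \emph{box} is the set of products $mp_1\cdots p_r$ with $p_i$ a split prime in $I_i$. Different boxes are disjoint. We call a box \emph{good} if it lies in $[1,X]$, if
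\begin{equation}\label{eq:good}
2^r\ge\cL^{1/5},\qquad2^r\tau(m)\le\cL^2,
\end{equation}
and if distinct points of $\mathcal E_m$ on the same circle are at least $\eta$ apart.

\begin{proposition}\label{prop:boxes}
All but $o(X/\sqrt\cL)$ elements of $\mathcal B\cap[1,X]$ lie in good boxes.
\end{proposition}

\begin{proof}
For $n\le X$ in $\mathcal B$, let $m$ be the part of $n$ composed of primes up to $Y$, and let $r$ be the number of other primes dividing $n$.

At most $O(X/Y)$ integers are divisible by the square of a prime above $Y$. At most $O(X\Delta\log\cL)$ have two prime factors in one interval, and $O(X/\cL)$ have $\tau(n)>\cL^2$. Each remaining $n$ lies in a box with $r\ll\log\cL$. This box is contained in $[1,X]$ unless $n>X(1+\Delta)^{-r}$, which excludes another $O(X\Delta\log\cL)$ integers.

By \eqref{eq:HT}, the sum of $2^{-r}$ over $\mathcal B\cap[1,X]$ is $\ll X\cL^{-3/4+1/160}$. Hence $2^r<\cL^{1/5}$ holds for $O(X\cL^{-0.54})$ of these integers. By Rankin's method, the number with $m>Z$ is at most
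\[
XZ^{-1/\log Y}\prod_{p\le Y}\big(1-p^{-1+1/\log Y}\big)^{-1}\ll X\cL\exp(-\cL^{1/40}).
\]

It remains to treat the spacing when $m\le Z$. Suppose that $(u,y)$ and $(u',y')$ represent points of $\mathcal E_m$ as in its definition, and that $(u\rho_s,y)$ and $(u',y')$ have the same class, with $0<|s|<\eta$. Then some $\gamma\in K^\times$ satisfies $\gamma y\in y'U$ and $\gamma u\rho_s\in\R_{>0}u'$. It follows that $N(\gamma)=1$ and $\gamma=a\rho_{-s}$, where $a$ is the positive multiple of $u'/u$ of norm $1$. There are finitely many possibilities for $a$. Let $h(\gamma)$ be the norm of the denominator ideal of $\gamma$. It divides $m$, and $n/h(\gamma)\in\mathcal B$. By \eqref{eq:landau}, the number of integers $n$ concerned is
\begin{equation}\label{eq:spacing}
\ll\frac X{\sqrt\cL}\sum_a\ \sum_{\substack{\gamma=a\rho_s\in K,\ 0<|s|<\eta\\h(\gamma)\le Z}}\frac1{h(\gamma)}.
\end{equation}
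Let $\gamma=a\rho_s$ and $\gamma'=a\rho_{s'}$ be distinct elements of $K$ with $|s|,|s'|\le1$ and $h(\gamma),h(\gamma')\le R$. Then
\[
R^{-2}\le|N(\gamma-\gamma')|\ll(s-s')^2.
\]
So the inner sum in \eqref{eq:spacing} has $O(1+\eta R)$ terms with $h(\gamma)\le R$. For fixed $R$ it has no such terms once $\eta$ is small, since only finitely many $\gamma$ are possible and $s\ne0$. Summing over dyadic ranges, we find that the inner sum is $o(1)+O(\eta\log Z)=o(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with (a). If $d_M(n)\ne M$, then by Lemma \ref{lem:local} some $uz$ or $u\bar z$ is integral of norm $n$, so $n\in\mathcal B$. This gives the upper bound.

Now let $n_0\in\mathcal S$, and let $A$ be the modulus of $\mathcal A$. Let $n_1\equiv1\pmod{4AL}$ be composed of split primes. At each $p\mid L$ it is the square of a $p$-adic integer congruent to $1$ modulo $L$. At $p\nmid L$, an integral $z_p$ with $\alpha N(z_p)=n$ exists exactly when $p$ splits or divides $n$ to an even power. So Lemma \ref{lem:local} gives the same subgroup for $n_0n_1$ as for $n_0$, and $n_0n_1\in\mathcal S$.

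There are $\gg X/\sqrt{\log X}$ integers up to $X$ composed of split primes not dividing $AL$. Their residues modulo $4AL$ form a group. Multiplying the most popular class by one of finitely many fixed integers of the same kind moves it to the class of $1$. This proves the lower bound.

For (b), it is enough by Fourier inversion on $\Z/M\Z$ to show that
\begin{equation}\label{eq:goal}
\sum_{n\in\mathcal S,\ n\le X}e\big(k(b(n)+c(n))/M\big)=o(X/\sqrt\cL)\qquad\text{whenever }M\nmid kd.
\end{equation}
By Proposition \ref{prop:boxes}, it suffices to show that the summand, taken to be zero off $\mathcal S$, has average $o(1)$ on each good box, uniformly in the box.

We first choose the field $E$. Consider the lattice of modular forms with integer coefficients of the given weight and level. The Hecke operators $T_p$ with $p\nmid N_0$ preserve it and are simultaneously diagonalizable, and their eigenvalues are traces of Frobenius in $\ell$-adic representations. Hence, for large $p$, the reduction of $T_p$ modulo $M$ depends only on the Frobenius class of $p$ in a fixed finite Galois extension of $\Q$; compare \cite{Se}. Let $E$ contain this extension, the $A$-th roots of unity, and the class field of $G/G^0$.

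Fix a good box. For $n=mp_1\cdots p_r$ in the box, $b(n)$ is the $m$-th coefficient of the image of the form under $T_{p_1}\cdots T_{p_r}$. Together with Proposition \ref{prop:jumps}, this shows that the types of $\mathfrak p_1,\dots,\mathfrak p_r$ determine
\begin{equation}\label{eq:determined}
b(n)\bmod M,\qquad n\bmod A,\qquad d_M(n).
\end{equation}

Choose the $\mathfrak p_i$ independently, each uniformly among the prime ideals whose norm is a prime in $I_i$. Then $n$ is uniformly distributed in the box. We compare this with a continuous model. In the model, independently for each $i$, we choose a type $T$ with probability $\delta_T$ and then a uniformly distributed point $x_i$ on its circle. Each $x_i$ is then Haar distributed on $G$.

Cut every circle into $\lceil\cL^{10}\rceil$ equal arcs. Since $\log Y=\cL^{1/40}$, Proposition \ref{prop:PNT} with $B$ large shows that the probability of a given type and arc for $\mathfrak p_i$ agrees with the model up to $O(\cL^{-20})$. We can therefore couple the two so that, with probability $1-O(r\cL^{-10})$, the types agree and $[\mathfrak p_i]$ lies in the same arc as $x_i$ for every $i$. Each $x^\epsilon$ is Haar distributed. By \eqref{eq:good}, the probability that some $x^\epsilon$ is within $r\cL^{-10}$ of $\mathcal E_m$ is
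\[
\ll2^r\tau(m)\,r\cL^{-10}=o(1).
\]
Thus, with probability $1-o(1)$, formula \eqref{eq:cube} holds with the model points $x_i$ in place of the $[\mathfrak p_i]$. From now on we work in the model.

Let $h_0$ be the number of circles. With probability $1-o(1)$, every circle contains one of $x_2,\dots,x_r$. We condition on a choice of types with this property. By \eqref{eq:determined}, we need only consider types for which $d_M(n)=d$, and the factor $e(kb(n)/M)$ is constant. Write $x_i=g_i\rho_{\theta_i}$, where the $g_i$ are fixed and $\theta$ is uniformly distributed on $(\R/\Z)^r$. Then
\[
e\Big(\frac kM\sum_{\epsilon\in\Sigma}\Psi_m(x^\epsilon)\Big)=\prod_{\epsilon\in\Sigma}f_\epsilon(\epsilon\cdot\theta),\qquad
f_\epsilon(s):=e\big(k\Psi_m(g^\epsilon\rho_s)/M\big).
\]

Select one index $i\ge2$ for each circle. Changing $\epsilon_i$ from $1$ to $-1$ multiplies $g^\epsilon$ by $\bar g_i/g_i$, and for the selected indices these quotients meet every circle of $G_1$. So, whatever the other signs are, some choice of the $h_0$ selected signs puts $g^\epsilon$ on any prescribed circle of $G_1g_1\cdots g_r$. Each circle of this coset therefore contains $g^\epsilon$ for at least $\kappa2^{r-1}$ values of $\epsilon$, where $\kappa:=2^{-h_0}$. Functions $f_\epsilon$ belonging to the same circle are translates of one another, so the assumption of Section \ref{sec:circle} holds.

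Since $M\nmid kd$, Proposition \ref{prop:jumps} gives a point of the coset at which $k\Psi_m$ has a nonzero jump. The box is good, so no other point of $\mathcal E_m$ lies at distance less than $\eta$ from it. Consequently
\[
V(\eta/2)\ge\kappa2^{r-1}\cdot\eta/2\gg\cL^{1/10}.
\]
By Proposition \ref{prop:circle}, the conditional expectation of the product is $o(1)$, uniformly in the box and in the types. This proves \eqref{eq:goal} and hence (b).

For (c), let $M=2^j$. Since $c(n)=0$ for $n\notin\mathcal B$, we may again work in the model attached to a good box. With probability $1-o(1)$, at least $j$ of the points $x_2,\dots,x_r$ lie in $G^0$. Changing the signs at these indices leaves $x^\epsilon$ on the same circle. Hence the number of $\epsilon\in\Sigma$ with $x^\epsilon$ on a given circle is divisible by $2^j$. By Proposition \ref{prop:jumps}, the function $\Psi_m$ is constant modulo $d_M(n)$ on each circle of the coset, away from $\mathcal E_m$. So the sum \eqref{eq:cube} is divisible by $d_M(n)$.\qed

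\begin{proof}[Proof of Corollary \ref{cor:parity}]
Suppose that $\sigma$ does not vanish modulo a prime $M$. By \eqref{eq:Ssigma}, we have $S_\alpha(z)\ne0$ for some $z\in K$. Adding a large and sufficiently divisible integer to $z$ preserves this and makes $N(z)$ positive. Then $n:=\alpha N(z)$ is a positive integer with $d_M(n)=1$. Parts (a) and (b) now show that $c(n)$ is equidistributed modulo $M$ on a set with $\asymp X/\sqrt{\log X}$ elements up to $X$. With \eqref{eq:landau}, this gives the last assertion. For the first two, take $M=2$ and use (c) for the integers with $d_2(n)=2$.
\end{proof}

\section{Proof of Theorem \ref{thm:mock}}\label{sec:mock}

We may assume that $M>1$. In each case we write the series as a sum over one cone in coordinates $(x,y)$. One edge is $x=0$, and it contributes nothing to the shadow because the weight is even in $x$. The vanishing statement will be clear from the quadratic form in the exponent.

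We start with (a). In \eqref{eq:phi} put $x=|6j-1|$, and put $y=4n+1$ or $y=4n+3$ for the two terms of $1+q^{2n+1}$. This gives
\[
\overline{J}_{1,4}\,\phi(q)=\sum_{0<x<3y/2}\chi_{12}(x)\chi_{-8}(y)\,q^{(3y^2-x^2-2)/24}.
\]
Take $Q=3y^2-x^2$, so that the coefficient of $q^n$ is $c(24n+2)$. The second edge passes through $(3,2)$. The vectors $(3,2)$ and $(2,1)$ form an orthogonal basis of $\Z^2$. At $t(3,2)+s(2,1)$ the form equals $3t^2-s^2$, and the weight is $-\chi_{-24}(s)$ for odd $t$ and zero for even $t$. Therefore
\[
\sigma(3t^2,-s^2)=2\chi_{-24}(s)\qquad(t,s\ge1,\ t\text{ odd}),
\]
and $\sigma$ vanishes elsewhere. For \eqref{eq:eta2} the corresponding weight is $\chi_{-4}(t)\chi_{12}(s)$, which is even in $s$, so that sum has zero shadow.

We see that $d_{2M}(24n+2)=2$ exactly when $3t^2-s^2=24n+2$ is solvable in every $\Z_p$, with $t$ and $s$ units for $p=2$ and $s$ a unit for $p=3$. For $p=2,3$ we take $t=1$ and $s^2=1-24n$. For $p>3$ the condition is that $p$ splits in $\Q(\sqrt3)$ or divides $12n+1$ to an even power. Theorem \ref{thm:main}(c), with modulus $2$, shows that the coefficients are even outside a negligible set. Parts (a) and (b), with modulus $2M$ and $d=2$, give the result.

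For (b), put $x=|6j-1|$ and $y=2n+1$ in \eqref{eq:nu}:
\[
\overline{J}_{1,4}\,\nu(q)=\sum_{0<x<3y}\chi_{12}(x)\chi_{-4}(y)\,q^{(12y^2-x^2-11)/24}.
\]
Now $(3,1)$ and $(4,1)$ form an orthogonal basis, and $Q=3t^2-4s^2$ at $t(3,1)+s(4,1)$. The weight there is $-(-1)^{s/2}\chi_{-3}(s)$ if $t$ is odd and $s$ is even, and it is zero otherwise. So the nonzero values of the shadow are $\pm2$, and they occur for $t$ odd, $s$ even and $3\nmid s$. The equation $3t^2-4s^2=24n+11$ has the solution $s=2$, $t^2=8n+9$ in $\Z_2$, and the solution $t=1$, $s^2=-2-6n$ in $\Z_3$. We conclude as before.

For (c), put $x=2j+1$, and $y=5n+2$ or $y=5n+3$, in \eqref{eq:F1}:
\[
J_2F_1(q)=\sum_{\substack{0<x<4y/5\\x\text{ odd}}}\mu(y)\,q^{(8y^2-5x^2-27)/40}.
\]
Here $\mu(y)=1$ for $y\equiv2,3\pmod{10}$, $\mu(y)=-1$ for $y\equiv7,8\pmod{10}$, and $\mu(y)=0$ otherwise. The mirror image of $(x,y)$ in the edge through $(4,5)$ is
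\[
(x,y)-\tfrac13(5x-4y)(2,1).
\]
If $3\nmid x+y$, this is not in $\Z^2$. So every point with $x<2y$, $x$ odd, $y\equiv\pm2\pmod5$ and $3\nmid x+y$ gives a value $\pm1$ of the shadow.

It remains to solve $8y^2-5x^2=40n+27$ locally under these congruence conditions. In $\Z_2$ take $y=2$ and $x^2=1-8n$. In $\Z_5$ take $x=1$ and $y^2=5n+4$. In $\Z_3$ choose $a\equiv1\pmod3$ with $a^2=5/8$, and solve
\[
y+ax=1,\qquad y-ax=(40n+27)/8.
\]
At the other primes the equation is solvable exactly when $40n+27$ is the norm of an integral ideal. In that case $d_M(40n+27)=1$, and Theorem \ref{thm:main} applies.\qed

\section{Proof of Theorem \ref{thm:HZ}}\label{sec:HZ}

Again assume that $M>1$. Let $K=\Q(\sqrt p)$, and let $\xi>1$ generate the totally positive units. Each orbit of $\xi^{\Z}$ on the totally positive integers has one member with $1\le\lambda/\bar\lambda<\xi^2$. Summing two geometric series, we find that the orbit contributes
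\[
w(\lambda):=\frac1{\sqrt p}\Big(\frac{\bar\lambda}{1-\xi^{-1}}+\frac\lambda{\xi-1}\Big)=\operatorname{Tr}\frac\lambda{(\xi-1)\sqrt p}
\]
to $I_p(\lambda\bar\lambda)$. Put $k:=12|N(\xi-1)|$. Then $c(n):=-kI_p(n)$ is the coefficient of a Hecke-type double sum with the integral linear weight $-kw$. Its cones are the ray through $1$ and the cone spanned by $1$ and $\xi$. Let $\sum b(n)q^n$ be $k$ times the modular form \eqref{eq:HZ}. It has integer coefficients, and $b(n)+c(n)=kH_p(n)$.

Both edges pass through points of norm $1$. Let $z=(x+y\sqrt p)/2\in\cO$ with $x,y>0$. The two edges give the pairs $(v_+,v_-)=(z,\bar z)$ and $(\xi\bar z,\xi z)$, so
\[
\sigma(x^2/4,-py^2/4)=k\,w\big((\xi-1)(z-\bar z)\big)=2ky.
\]
The shadow vanishes at all other arguments.

Let $n$ be the norm of an integral ideal, with $(n,M)=1$. It is the norm of a local integer at every prime other than $p$, and by the product formula for the Hilbert symbol it is one at $p$ as well. Let $\ell$ be a prime dividing $M$. If $\ell\ne p$, the smooth conic $x^2-py^2=4n$ has at least $\ell-1\ge4$ points modulo $\ell$. At most two of them have $y=0$, so there is a solution in $\Z_\ell$ with $y$ a unit. If $\ell=p$, we can take $y=1$. Hence $d_{2kM}(n)=2k$. If $n$ is not the norm of an integral ideal, then $d_{2kM}(n)=2kM$.

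Apply Theorem \ref{thm:main} with modulus $2kM$ and $d=2k$, letting $\mathcal A$ run through the reduced classes modulo $M$. It shows that, on our set, the distribution of $12H_p(n)$ modulo $24M$ is asymptotically invariant under translation by $24$. Since $(24,M)=1$, the distribution modulo $M$ is uniform.\qed

\end{document}
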